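\documentclass[aps,reprint,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\pd}{\partial}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{The $M$-site Bose-Hubbard model with local atom losses: the decay law of a dark condensate and its many-boson dissipation channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the decay law of a stable antisymmetric condensate of $N\gg1$ atoms in a mirror-symmetric Bose-Hubbard lattice with losses on the mirror. Examples are the $\pi$-phase state of the triple well and the dark soliton of a chain. No ordering of the loss rate, the tunneling rate and the interaction energy $UN$ is assumed. We prove that, for times of order $N$, the cumulant generating function of the atom number obeys an explicit one-dimensional equation up to a bounded error. The mean population is thus found to within a bounded number of atoms while a finite fraction of the condensate is lost. The known boson-pair dissipation channel turns out to be the first of an infinite series of channels, whose rates we give. For the triple well the decay law is obtained in closed form throughout the stability domain. With a sufficient bias between the side wells the effective pair rate is negative, and then no Lindblad loss equation with density-dependent rates reproduces the number statistics.
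\end{abstract}
\maketitle

\section{Introduction}

A condensate whose wave function vanishes on the dissipated sites of a lattice does not decay in the mean-field approximation. Shchesnovich and Mogilevtsev \cite{SM} showed that in the three-site Bose-Hubbard model it does decay, by losing pairs of bosons. Their reduced master equation has a single-boson and a boson-pair channel. It follows from two successive perturbation expansions, which require $UN\ll J^2/\Gamma\ll J\ll\Gamma$, where $U$, $J$ and $\Gamma$ are the interaction, tunneling and loss parameters. They also suggested that the pair channel is common to multi-site models.

Perturbative elimination of this kind was later applied to nonclassical light sources \cite{SM2,Gun} and to the collective decay of many modes \cite{Windt}. Chains with a local loss were studied at weak interaction \cite{KH}, by truncating the moment hierarchy \cite{BBR}, and by truncated Wigner simulations \cite{Ceul}. Closest to our subject is the work of Bychek, Maksimov and Kolovsky \cite{BMK}. They showed numerically that, at finite $UN$, the antisymmetric condensate in the triple well decays slowly even below the classical instability threshold. They left the asymptotic law of this decay as an open question.

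Our purpose is to find this law, together with the number fluctuations, for a lattice with any number of sites, and to derive it from the full master equation with a controlled error. We let $N\to\infty$ at fixed $UN$, $J$ and $\Gamma$, and replace the inequalities of Ref.~\cite{SM} by stability of the condensate. The decay then takes a time of order $N$, whereas the general error bounds for the mean-field and Bogoliubov approximations are useful only for times of order $\ln N$. Longer times have been reached in certain closed systems \cite{NRS,BBM}. Here one must follow the system until the fluctuations have changed the condensate itself by a finite amount.

Several ingredients are known. We use the number-conserving phase space of Ref.~\cite{TWK} and the method of perturbed test functions \cite{Evans,FK}. Noise-induced drift along a family of equilibria is familiar for classical diffusions \cite{Katz}. The counting statistics of quadratic boson models, including the Riccati and determinant formulas and the picture of emission in bursts, can be found in Refs.~\cite{VS,PHN,Kans}. What we add is the proof that such a quadratic problem governs the interacting system during its macroscopic decay, and the resulting laws. The classical theorems do not apply, because the phase-space diffusion matrix is indefinite and some Bogoliubov modes are in general undamped.

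Section \ref{s2} defines the model and section \ref{s3} rewrites it exactly in phase space. In section \ref{s4} we eliminate the fast modes and compute the channel rates. Section \ref{s5} bounds the error and arrives at the main result, Eq.~(\ref{main}). Section \ref{s6} solves the three-site case, section \ref{s7} compares it with the earlier approximations, and section \ref{s8} discusses the scope.

\section{The master equation and the dark condensate}
\label{s2}

We set $\hbar=1$, $h=1/N$, $\epsilon=N^{-1/2}$ and $U=u/N$. The model is
\begin{gather}
\frac{d\rho}{dt}=-i[H,\rho]+\sum_{j=1}^M\Gamma_j\Bigl(a_j\rho a_j^\dag-\frac12\{a_j^\dag a_j,\rho\}\Bigr),\label{ME}\\
H=\sum_{i,j}(\Omega_{ij}+\epsilon v_{ij})a_i^\dag a_j+U\sum_j(a_j^\dag)^2a_j^2 .
\end{gather}
The real symmetric matrices $\Omega$, $v$ and the numbers $u$, $\Gamma_j\ge0$ do not depend on $N$. We write $\Gamma=\mathrm{diag}(\Gamma_j)$, $\gamma=\Gamma^{1/2}$ and $\hat n=\sum_ja_j^\dag a_j$.

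The mirror is a permutation $\Pi$ of the sites with $\Pi^2=1$. It fixes every dissipated site, commutes with $\Omega$ and anticommutes with the bias $v$. The factor $\epsilon$ makes the losses due to the bias and to the interaction comparable. Let $D$ and $B$ be the odd (dark) and even (bright) subspaces of $\mathbb C^M$. Then $\Gamma$ vanishes on $D$.

Let $x=n/N$, where $n$ is the current number of atoms. We assume two stability conditions for $x$ in an open interval $I\subset(0,\infty)$ containing $1$.

(i) The energy $\langle\zeta,\Omega\zeta\rangle+ux\sum_j|\zeta_j|^4$ on the unit sphere of $D$ has a local minimum, nondegenerate apart from the phase, at a real vector $\varphi=\varphi_x$ depending smoothly on $x$. Thus $(\Omega\varphi)_j+2ux\varphi_j^3=\mu\varphi_j$.

(ii) The even Bogoliubov modes are damped. That is, all eigenvalues of the following matrix on $B\oplus B$ have negative real parts:
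\begin{equation}
\cM=\begin{pmatrix}-iK-\Gamma/2&-iG\\ iG&iK-\Gamma/2\end{pmatrix},\qquad
G=2ux\,\mathrm{diag}(\varphi_j^2),\quad K=\Omega-\mu+2G .
\label{bog}
\end{equation}

Initially there are exactly $N$ atoms. The number $\hat n_\perp$ of those outside the mode $\varphi_1$ satisfies
\begin{equation}
\langle e^{\lambda_0\hat n_\perp}\rangle_{t=0}\le C
\label{init}
\end{equation}
with fixed $\lambda_0>0$ and $C$. This includes the pure condensate.

As an example, take a uniform chain of any odd length with loss on the central site. At $u=0$ the lowest odd eigenvector of $\Omega$ is simple, which gives (i). An even eigenvector of $\Omega-i\Gamma/2$ with a real eigenvalue would vanish at the center, hence on the neighboring sites, hence everywhere. This gives (ii). By continuity both conditions hold for all $0<x\le1$ when $|u|$ is below an $N$-independent threshold. For $M=3$ the exact domain is found in section \ref{s6}.

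\section{The exact equation in phase space}
\label{s3}

Let $\alpha\in\mathbb C^M$, $\zeta=\alpha/|\alpha|$ and $\pd_j=\pd/\pd\alpha_j$. A function $f$ on $\mathbb{CP}^{M-1}$ is regarded as a function of $\alpha$ invariant under complex rescaling. Denote by $\mathrm{Op}_n(f)$ the restriction of $\pi^{-M}\int f\,|\alpha\rangle\langle\alpha|\,d^{2M}\alpha$ to the $n$-atom sector, where $|\alpha\rangle$ is the Glauber coherent state. This map preserves positivity and $\mathrm{Op}_n(1)=1$. Hence
\[
\mathrm{Tr}\Bigl\{\rho(t)\bigoplus_n\mathrm{Op}_n(f_n)\Bigr\}=\int f\,d\mu_t
\]
defines a probability measure $\mu_t$ on the pairs $(n,\zeta)$ with $n\le N$.

Integration by parts shows that left multiplication by $a_j$ and $a_j^\dag$ acts on $f$ as $\alpha_j$ and $\bar\alpha_j-\pd_j$. Right multiplication by $a_j^\dag$ and $a_j$ acts as the complex conjugate operators. In sector $n$ the radial integral replaces $|\alpha|^2$ by $m=n+M$ and $|\alpha|^{-2}$ by $1/(m-1)$. Therefore left multiplication by $a_i^\dag a_j$, and the map $X\mapsto a_j^\dag Xa_j$ from sector $n-1$ to sector $n$, act respectively as
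\begin{equation}
L_{ij}=m\bar\zeta_i\zeta_j-\delta_{ij}-\alpha_j\pd_i,\qquad
\mathcal J_j=m|\zeta_j|^2-1-\alpha_j\pd_j-\bar\alpha_j\bar\pd_j+\frac{|\alpha|^2\pd_j\bar\pd_j}{m-1}.
\end{equation}
Dropping from $H$ a multiple of $\hat n$, we obtain $\frac{d}{dt}\int f\,d\mu_t=\int(\pd_t+\mathcal L)f\,d\mu_t$ with
\begin{gather}
(\mathcal Lf)_n=i(\mathcal K-\bar{\mathcal K})f_n+\sum_j\Gamma_j\Bigl[\mathcal J_jf_{n-1}-\frac12(L_{jj}+\bar L_{jj})f_n\Bigr],\label{gen}\\
\mathcal K=\sum_{i,j}(\Omega_{ij}+\epsilon v_{ij})L_{ij}+U\sum_jL_{jj}^2 .\nonumber
\end{gather}
This is exact for every $f$ with Lipschitz first derivatives in $\zeta$. We also note that
\begin{equation}
[L_{ij},\bar L_{kl}]=0,
\label{comm}
\end{equation}
since $\alpha_j\pd_i(\zeta_k\bar\zeta_l)=\bar\alpha_l\bar\pd_k(\bar\zeta_i\zeta_j)$.

We shall use $f=e^{NW}$ with real $W(x,\zeta)$, and set $R[W]=h\,e^{-NW}\mathcal Le^{NW}$. To compute $R$ from Eq.~(\ref{gen}) one replaces $hm$ by $x+Mh$ and $h\pd_j$ by $h\pd_j+\pd_jW$. In the term $\mathcal J_j$ the function $W$ is taken at $x-h$, and there is an extra factor $e^{[W(x-h)-W(x)]/h}$. So, for smooth $W$, $R[W]$ is smooth in $(x,\zeta,\epsilon)$, including $\epsilon=0$, with $x>0$ treated as a continuous variable.

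Put $p=\pd_xW$, $q_j=\pd_jW$ and $\bar w_j=\bar\alpha_j/|\alpha|^2-q_j/x$. The dot denotes the bilinear product, so that $\bar w\cdot\alpha=1$. The leading part of $R$ is
\begin{gather}
\cH=-2\,\mathrm{Im}\,k+x\sum_j\Gamma_j\bigl[e^{-p}|\alpha|^2|w_j|^2-\mathrm{Re}(\bar w_j\alpha_j)\bigr],\label{ham}\\
k=x\,\bar w\cdot(\Omega+\epsilon v)\alpha+ux^2\sum_j\bar w_j^2\alpha_j^2 .\nonumber
\end{gather}
Let $\nabla$ be the gradient in real coordinates on $\mathbb{CP}^{M-1}$. Let $\|W\|$ bound the first and second derivatives of $W$ in $(x,\zeta)$ within a distance $h$ of the point considered. For $\|W\|\le1$ and $x$ in a compact part of $I$, the replacements above give
\begin{gather}
R[W]=\cH+\cO(h\|W\|),\label{R1}\\
R'[W]X\equiv\frac{d}{d\lambda}R[W+\lambda X]\Big|_{\lambda=0}=\pd_q\cH\cdot\nabla X+\pd_p\cH\,\pd_xX+\cO(h\|X\|).\label{R2}
\end{gather}
Equation (\ref{R1}) needs only Lipschitz first derivatives. At a point $\zeta\in D$ where $\nabla W=0$, the term of order $h$ in it is
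\begin{equation}
h\bigl[\tr(\mathsf D\nabla^2W)+(1-e^{-p})\tr\,\Gamma\bigr],
\label{sub}
\end{equation}
where $q\cdot\mathsf Dq$ is the part of $\cH$ quadratic in $q$.

\section{Elimination of the fast modes}
\label{s4}

Near the condensate we use the coordinates $\alpha=\varphi_x+y_D+y_B$, with $y_D\in D$ orthogonal to $\varphi_x$ and $y_B\in B$. The derivative $\pd_x$ is always taken at fixed $\zeta$. We count $y_D$, $y_B$ and $\epsilon$ as quantities of first order and define
\[
\sigma=|y_B|+|\epsilon|,\qquad \xi=|y_D|+\sigma .
\]
A function is called even if it is invariant under $(y_B,\epsilon)\to(-y_B,-\epsilon)$. By the symmetry $(\alpha,\epsilon)\to(-\Pi\alpha,-\epsilon)$, if $W$ is even then so is $R[W]$.

Given a smooth function $W_0(x)$ with small slope $p=W_0'(x)$, we construct
\[
W=W_0+\Psi+Z_2+Z_3
\]
such that $R[W]$ does not depend on $y_D$, $y_B$ through third order. We write $z=e^{-p}$.

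\subsection{The undamped odd modes}

The term $\Psi$ will serve to confine $y_D$. It is absent when $\dim D=1$. Restrict $k$, at $\epsilon=0$, to the cotangent bundle of the projective space of $D$, and put $E(y_D)=k(y_D,0)-k(0,0)$. By (i), $E$ is comparable to $|y_D|^2$. Also $(y_D,q)=(0,0)$ is a critical point of $k$, because there $\pd k/\pd\bar w=x\mu\varphi$ and $q\cdot\varphi=0$.

For a small real parameter $\beta$, solve by characteristics
\begin{equation}
\pd_\beta\Psi=\mathrm{Re}\,k(y_D,\nabla\Psi)-k(0,0),\qquad \Psi|_{\beta=0}=0 .
\end{equation}
The origin is a fixed point of the characteristic flow. Hence $\Psi$ and $\nabla\Psi$ vanish at $y_D=0$, and
\begin{equation}
\pd_\beta\Psi=E+\cO(|\beta||y_D|^2).
\label{dPsi}
\end{equation}
By Eq.~(\ref{comm}), written for the modes of $D$, the Poisson bracket of $\mathrm{Re}\,k$ and $\mathrm{Im}\,k$ is zero. So $\mathrm{Im}\,k$ is constant along the characteristics, and it vanishes on the initial surface $q=0$. The loss terms of $\cH$ vanish on $D$. Thus, exactly,
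\begin{equation}
\cH(y_D,\nabla\Psi)=0\quad\text{at }\sigma=0 .
\label{center}
\end{equation}

Let $\cM_D(\beta)=\cM_D(0)+2\mathsf D\nabla^2\Psi$ be the linearization at $y_D=0$ of the vector field $\pd_q\cH(y_D,\nabla\Psi)$. Differentiating Eq.~(\ref{center}) in $\beta$ shows that this field conserves $\pd_\beta\Psi$, whose Hessian is positive definite. So $\cM_D(\beta)$ has imaginary spectrum and zero trace, which gives
\begin{equation}
\tr(\mathsf D\nabla^2\Psi)=0\quad\text{at }y_D=0.
\label{trace}
\end{equation}
Moreover, $\cM_D(0)$ is invertible by (i), and hence so is $\cM_D(\beta)$.

\subsection{The damped even modes and the dissipation channels}

We take $Z_2$ to be a quadratic form in $y\equiv y_B$ plus $\epsilon$ times a linear form. Then $R[W_0+\Psi+Z_2]$ is even and vanishes at $\sigma=0$. Its second-order part therefore involves only $(y,\epsilon)$ and can be computed at $y_D=0$. There $\bar w_D=(1-\bar w_B\cdot y)\varphi$, and $w\equiv w_B=y-\bar q/x$ to first order. Substitution in Eq.~(\ref{ham}) gives the second-order part of $\cH$:
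\begin{gather}
\cH_2=x\bigl[iH_B(\bar w,y)-iH_B(\bar y,w)+z\,\bar w\cdot\Gamma w-\mathrm{Re}(\bar w\cdot\Gamma y)\bigr],\label{H2}\\
H_B(\bar w,y)=\bar w\cdot Ky+\tfrac12(\bar w\cdot G\bar w+y\cdot Gy)+\epsilon(\bar w+y)\cdot v\varphi .\nonumber
\end{gather}
With $\mathsf f=(-iv\varphi,iv\varphi)^T$, the Hamilton equations of $\cH_2$ read
\begin{equation}
\frac{d}{dt}\binom{y}{\bar w}=\cM\binom{y}{\bar w}+\epsilon\mathsf f+\binom{\Gamma(y-zw)}{0},\qquad
\frac{d}{dt}\binom{w}{\bar y}=\cM\binom{w}{\bar y}+\epsilon\mathsf f+\binom{0}{\Gamma(\bar y-z\bar w)} .
\label{flow}
\end{equation}

We choose $Z_2$ so that $\cH_2(y,\nabla Z_2)$ does not depend on $y$. At $z=1$ a solution is $Z_2=0$. The linearized equation contains the operator $(\cM y+\epsilon\mathsf f)\cdot\nabla$, where $\cM$ is now viewed as a real-linear map of $B$. By (ii) this operator is invertible on quadratic polynomials modulo constants. The implicit function theorem thus gives a solution $Z_2$, smooth in $(x,p)$, for small $p$.

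The graph $q=\nabla Z_2$ is invariant under the flow (\ref{flow}). The linear part $\cM_B$ of the flow on it is close to $\cM$, hence stable, and
\[
\tr\,\cM_B=(1-2z)\tr\,\Gamma+2\,\tr(\mathsf D\nabla^2Z_2).
\]
The graph contains a fixed point of the flow, so the constant value of $\cH_2$ on it is the critical value $\cH_2^{\rm cr}$. By Eqs.~(\ref{sub}) and (\ref{trace}), and since $\tr\,\cM=-\tr\,\Gamma$, the second-order part of $R$ equals $h\theta$, where
\begin{equation}
\theta(x,p)=\cH_2^{\rm cr}/h+\tfrac12(\tr\,\cM_B-\tr\,\cM).
\label{theta0}
\end{equation}

To evaluate it we introduce the scattering matrix of the Bogoliubov modes,
\begin{equation}
S(\omega)=1-\gamma(-i\omega-\cM)^{-1}\gamma=\begin{pmatrix}S_{11}&S_{12}\\S_{21}&S_{22}\end{pmatrix},\qquad Y(\omega)=S_{12}S_{22}^{-1}.
\label{scat}
\end{equation}
With $\Sigma=\mathrm{diag}(1,-1)$ we have $\cM\Sigma+\Sigma\cM^\dag=-\Gamma\Sigma$, whence $S\Sigma S^\dag=\Sigma=S^\dag\Sigma S$. It follows that $S_{11}$ and $S_{22}$ are invertible, $Y^\dag=S_{21}S_{11}^{-1}$ and $Y^\dag Y=1-(S_{22}S_{22}^\dag)^{-1}$. Since $Y=\cO(\omega^{-2})$ at infinity, $\sup_\omega\|Y\|<1$.

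Regard $e_1=\gamma(y-zw)$ and $e_2=\gamma(\bar y-z\bar w)$ as inputs in Eq.~(\ref{flow}). The characteristic determinant of the flow at the point $-i\omega$ is then
\[
\det(-i\omega-\cM)^2\det\begin{pmatrix}S_{11}&-zS_{12}\\-zS_{21}&S_{22}\end{pmatrix},
\]
which is $\det(1-z^2YY^\dag)$ times a factor independent of $z$. The same determinant equals $|\det(-i\omega-\cM_B)|^2$, because the flow is Hamiltonian and the graph is invariant. Using $\int\ln[(\omega^2+a^2)/(\omega^2+b^2)]\,d\omega=2\pi(|a|-|b|)$ we get
\begin{equation}
\tfrac12(\tr\,\cM_B-\tr\,\cM)=-\int\frac{d\omega}{4\pi}\ln\frac{\det(1-z^2YY^\dag)}{\det(1-YY^\dag)} .
\label{det}
\end{equation}

For the critical value, let $(y_*,\bar y_*)^T=-\cM^{-1}\mathsf f$ be the static response to the bias, and define
\begin{equation}
c=\sqrt x\,\gamma y_*,\qquad \cY o=Y(0)\bar o,\qquad \tilde c=(1-\cY)c .
\end{equation}
At $\omega=0$ one has $S_{21}=\bar S_{12}$ and $S_{11}=\bar S_{22}$, so $Y(0)$ is symmetric. The real-linear map $\cY$ is therefore symmetric for the scalar product $(a,b)=\mathrm{Re}\,\bar a\cdot b$.

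At the fixed point of Eq.~(\ref{flow}) put $o=\sqrt x\gamma w/\epsilon$ and $e=\sqrt x\,e_2/\epsilon$. The second equation gives $o=c-S_{12}e$ and $S_{22}e=\bar c-z\bar o$, that is, $o=(1-z\cY)^{-1}\tilde c$. By stationarity, $\pd_z\cH_2^{\rm cr}/h=|o|^2=(\tilde c,(1-z\cY)^{-2}\tilde c)$, and $\cH_2^{\rm cr}=0$ at $z=1$. Integrating in $z$ and expanding Eq.~(\ref{det}), we arrive at
\begin{gather}
\theta(x,p)=\sum_{k=1}^\infty r_k(x)\,(e^{-kp}-1),\label{theta}\\
r_{2l-1}=(\tilde c,\cY^{2l-2}\tilde c),\qquad
r_{2l}=\frac1{4\pi l}\int\tr\,(YY^\dag)^l\,d\omega+(\tilde c,\cY^{2l-1}\tilde c).\label{rates}
\end{gather}
The $r_k$ decrease exponentially in $k$. They will play the role of the rates of losing $k$ bosons at once. Their first two moments are
\begin{equation}
F=\sum_kkr_k=|c|^2+\int\frac{d\omega}{2\pi}\,\tr\,S_{12}^\dag S_{12},\qquad F_2=\sum_kk^2r_k .
\label{flux}
\end{equation}

\subsection{The third-order terms}

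The cubic part of $R[W_0+\Psi+Z_2]$ is even and vanishes at $\sigma=0$. It is therefore linear in $y_D$ and quadratic in $(y_B,\epsilon)$. Add to $W$ a polynomial $Z_3$ of the same type. Since $\pd_p\cH=\cO(\sigma^2)$ and $\pd_xZ_3=\cO(\sigma^2)$, the $x$-dependence of $Z_3$ enters only at fourth order. The lower orders of $R$ do not change, and the cubic part changes by
\[
\bigl[\cM_Dy_D\cdot\nabla_D+(\cM_By_B+\epsilon\mathsf f')\cdot\nabla_B+\epsilon^2\tr(\mathsf D\nabla_B^2)\bigr]Z_3
\]
with some vector $\mathsf f'$. This operator is triangular with respect to the powers of $\epsilon$. Each of its eigenvalues is an eigenvalue of $\cM_D$, which is imaginary and nonzero, plus at most two eigenvalues of $\cM_B$, which have negative real parts. None is zero, so a unique $Z_3$ cancels the cubic part.

We have thus found $Z=Z_2+Z_3$, smooth in $(x,p,\beta)$ and zero at $p=\beta=0$. The difference $R[W]-h\theta$ is smooth and even, vanishes at $\sigma=0$, and has no Taylor terms up to third order. Consequently
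\begin{equation}
R[W_0+\Psi+Z]=h\,\theta(x,W_0')+\cO(\xi^2\sigma^2).
\label{local}
\end{equation}

\section{The reduced equation for the atom number}
\label{s5}

Let $\tau=t/N$, and let $x_0(\tau)$ solve
\begin{equation}
\frac{dx_0}{d\tau}=-F(x_0),\qquad x_0(0)=1 .
\label{kin}
\end{equation}
Fix any $T$ such that $x_0(\tau)\in I$ for $\tau\le T$. We multiply all $r_k$ by a smooth cutoff supported in $I$ and equal to $1$ near $[x_0(T),1]$. Define $A(x,\tau;s)$ by
\begin{equation}
\pd_\tau A=\theta(x,\pd_xA),\qquad A(x,0;s)=sx .
\label{HJ}
\end{equation}
Since $\theta(x,0)=0$, the characteristics for small $s$ are $C^1$-close to those for $s=0$ and do not cross for $\tau\le T$. So $A$ is smooth and, together with its derivatives in $(x,\tau)$, is $\cO(s)$.

We now bound $\langle e^{s\hat n}\rangle$ at a time $t_1=N\tau_1\le NT$ from above and below. The constants $C$ do not depend on $N$, $s$, $\beta$ or $t_1$.

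\subsection{The estimate near the condensate}

Below, $A$ stands for $A(x,\tau_1-\tau;s)$. Let $x_s(\tau)$ solve $dx_s/d\tau=\pd_p\theta(x_s,\pd_xA)$ with $x_s(0)=1$, and put $d=x-x_s(\tau)$.

By (ii) there is a positive quadratic form $Q_0(y_B)$, smooth in $x$, with $\cM y_B\cdot\nabla Q_0\le-4c_0Q_0$ for some $c_0>0$. Set
\[
Q=Q_0+h,\qquad P=E+Q,\qquad \Lambda=d^2+E+Q^2,\qquad \chi=e^{-c_0(t_1-t)} .
\]
Then $Q$ is comparable to $\sigma^2$ and $P$ to $\xi^2$. Our local test function is
\begin{equation}
\Phi(s,\beta)=\Phi_0+\beta(c_1PQ+\chi Q),\qquad \Phi_0=A+\beta d^2+\Psi+Z,
\end{equation}
where $Z$ is taken at $p=\pd_xA+2\beta d$. It is smooth in $(s,\beta)$, and $\Phi(0,0)=0$.

Define $\cR[W]=e^{-NW}(\pd_t+\mathcal L)e^{NW}=N\pd_tW+NR[W]$. We claim that for large $c_1$, in a thin tube $|x-x_0(\tau)|+|y_D|+|y_B|\le\delta$, and for small $s$, $\beta$, $h$,
\begin{gather}
\pd_\beta\Phi\ge\tfrac12\Lambda+\chi Q,\label{I1}\\
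\cR[\Phi]/\beta\le C(\Lambda+h+\chi)\quad\text{if } |s|\le|\beta|.\label{I2}
\end{gather}
Here $\beta$ is constant in time and may have either sign.

To prove (\ref{I1}), note that $Z_2$ depends on $\beta$ only through $p$. The total $\beta$-derivative of $Z$ is thus bounded by $C(|d|+\sqrt E)Q\le\frac14(d^2+E)+C'Q^2$. With Eq.~(\ref{dPsi}) this gives (\ref{I1}) for $c_1\ge C'+1$.

For (\ref{I2}), Eq.~(\ref{HJ}) and the definition of $x_s$ give
\[
\pd_\tau(A+\beta d^2)+\theta(x,\pd_xA+2\beta d)=\cO(|\beta|d^2).
\]
The remainder in Eq.~(\ref{local}) is smooth in $(s,\beta)$ and vanishes at $s=\beta=0$, so it is $\cO(|\beta|PQ)$. Also $\pd_\tau Z=\cO(|\beta|Q)$ and $NP\ge1$. Hence
\begin{equation}
|\cR[\Phi_0]|\le C_0|\beta|(d^2+NPQ),
\label{Phi0}
\end{equation}
with $C_0$ independent of $c_1$.

For any $W$ on the segment between $\Phi_0$ and $\Phi$, evenness gives $\pd_p\cH=\cO(\sigma^2)$. It also gives the components of $\pd_q\cH$ along $B$ and $D$:
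\[
\cM y_B+\epsilon\mathsf f+\cO\bigl((|\beta|+\xi)\sigma\bigr),\qquad \cM_D(0)y_D+\cO\bigl((|\beta|+\xi)\xi\bigr).
\]
The field $\cM_D(0)y_D$ conserves the quadratic part of $E$. Further, $\pd_xQ=\cO(\sigma^2)$, $\pd_x(PQ)=\cO(\xi\sigma^2)$, $\|Q\|=\cO(1)$ and $\|PQ\|=\cO(\xi^2)$. For small $\delta$, $\beta$ and $h$, Eq.~(\ref{R2}) therefore yields
\[
R'[W]Q\le-2c_0Q+Ch,\qquad R'[W](PQ)\le-c_0PQ+ChP .
\]
Integrate along the segment, use $\dot\chi=c_0\chi$ and Eq.~(\ref{Phi0}), and take $c_1c_0\ge C_0+1$. The result is
\[
\cR[\Phi]/\beta\le C(d^2+E+Q+\chi)-NQ^2 .
\]
Since $CQ-NQ^2\le C^2h/4$, this proves (\ref{I2}).

\subsection{Extension to the whole phase space}

For a classical diffusion one would now stop the process at the boundary of the tube. This is not possible for $\mathcal L$, so we flatten the test function by taking an envelope.

Choose $\eta>0$ such that $\Lambda|_{s=0}\ge10\eta$ in the part of the tube outside radius $\delta/2$. Choose $0<c_2\le\min(1,\eta)$ such that $c_2|\pd_s\Phi|\le\eta$. For $|s|\le c_2|\beta|$ define, in the tube,
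\begin{equation}
W=\beta\min_{0\le\lambda\le1}\Bigl[\frac{\Phi(\lambda s,\lambda\beta)}{\beta}+\psi(\lambda)\Bigr],\qquad \psi(\lambda)=\eta(1-\lambda)(3-\lambda).
\label{env}
\end{equation}
The second $\lambda$-derivative of the bracket is $2\eta+\cO(\beta)>0$. The minimizer $\lambda_*$ is thus unique and Lipschitz. It follows that $W$ has the same first derivatives in $(x,\zeta)$ as $\Phi(\lambda_*s,\lambda_*\beta)$ with $\lambda_*$ held fixed, and that $\|W\|\le C|\beta|$.

Outside radius $\delta/2$, by (\ref{I1}), the $\lambda$-derivative of the bracket at $\lambda=0$ is at least $5\eta-\eta-4\eta=0$. There $\lambda_*=0$ and $W=3\eta\beta$. We extend $W$ by this value to all remaining $(x,\zeta)$.

Now let $\beta$ depend on time, $\beta=\beta_1e^{c_3(\tau_1-\tau)}$. This adds to $\cR[W]/\beta$ the term
\begin{equation}
-c_3\bigl[\lambda_*(\pd_\beta\Phi)(\lambda_*s,\lambda_*\beta)+\psi(\lambda_*)\bigr].
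\label{gain}
\end{equation}
Outside the tube $\cR[W]/\beta=-3\eta c_3$. Inside there are two cases.

Suppose $\pd_\beta\Phi(s,\beta)\le\eta/2$. The $\lambda$-derivative of the bracket at $\lambda=1$ is then at most $-\eta/2$, so $W=\Phi(s,\beta)$ within a distance $h$ of the point. By (\ref{I1}) and (\ref{I2}),
\[
\cR[W]/\beta\le C(\Lambda+h+\chi)-c_3\Lambda/2 .
\]

Suppose $\pd_\beta\Phi(s,\beta)>\eta/2$. For small $\beta$ we then have $(\pd_\beta\Phi)(\lambda s,\lambda\beta)\ge\eta/4$ for all $\lambda$. Since $\psi\ge2\eta(1-\lambda)$, the term (\ref{gain}) is at most $-c_3\eta/4$. By Eq.~(\ref{R1}) and the equality of first derivatives, $NR[W]$ differs from $NR[\Phi(\lambda_*s,\lambda_*\beta)]$ by $\cO(|\beta|)$. So (\ref{I2}) gives
\[
\cR[W]/\beta\le C-c_3\eta/4 .
\]

These constants $C$ do not depend on $c_3$. We fix $c_3$ large, and then take $\beta_1$ small enough that $\beta$ stays small on $[0,T]$. Everywhere in phase space,
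\begin{equation}
\cR[W]/\beta\le C(h+\chi).
\end{equation}
Since $\mu_t$ is positive and $\int_0^{t_1}(h+\chi)\,dt\le T+1/c_0$, we conclude that
\begin{equation}
\frac1{\beta_1}\Bigl[\ln\int e^{NW}d\mu_{t_1}-\ln\int e^{NW}d\mu_0\Bigr]\le C .
\label{gron}
\end{equation}

\subsection{The generating function}

At $t=t_1$ we have $\chi=1$ and $\Phi(\lambda s,0)=\lambda sx+\cO(\lambda|s|Q)$. Integrating (\ref{I1}) in $\beta$, and taking $c_2$ small enough from the start, we get $\Phi(\lambda s,\lambda\beta_1)/\beta_1\ge\lambda[sx/\beta_1+(\Lambda+Q)/2]$. For $0\le x\le1$ we also have $\psi\ge(1-\lambda)(sx/\beta_1+\eta)$. Hence
\begin{equation}
(W-sx)/\beta_1\ge\min\{(\Lambda+Q)/2,\ \eta\}\ge0 .
\label{final}
\end{equation}
Here $\Lambda$ is taken at $\lambda_*s$, and outside the tube the minimum is read as $\eta$.

At $t=0$ we have $x=1$ and $d=0$. Near $\zeta=\varphi_1$ the minimizer is $\lambda_*=1$, and $W-A=\cO(|\beta_1|\xi^2)$. Elsewhere $W-A=\cO(|\beta_1|)$. Thus
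\[
|W-A(1,\tau_1;s)|\le C|\beta_1|(h+X),\qquad X=1-|\langle\varphi_1,\zeta\rangle|^2 .
\]
Given $\hat n_\perp=l$, the variable $X$ has the beta distribution with parameters $(l+M-1,\,N-l+1)$. Comparing moments gives $\int e^{aNX}d\mu_0\le\langle(1-a)^{-\hat n_\perp-M+1}\rangle$, which is bounded for small $a>0$ by Eq.~(\ref{init}). Jensen's inequality then gives
\begin{equation}
\ln\int e^{NW}d\mu_0=NA(1,\tau_1;s)+\cO(|\beta_1|).
\label{start}
\end{equation}

Finally, $\langle e^{s\hat n}\rangle=\int e^{Nsx}d\mu_t$. Equations (\ref{gron})--(\ref{start}) give an upper bound for $\beta_1=|s|/c_2$ and a lower bound for $\beta_1=-|s|/c_2$. This proves our main result.

\medskip
\noindent\textbf{Theorem.} \textit{Assume (i), (ii) and Eq.~(\ref{init}), and let $x_0(\tau)\in I$ for $\tau\le T$. There are $s_0>0$, $N_0$ and $C$ such that, for $N\ge N_0$, real $|s|\le s_0$ and $0\le t\le NT$, the solution of Eq.~(\ref{ME}) satisfies}
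\begin{equation}
\bigl|\ln\langle e^{s\hat n}\rangle_t-NA(1,t/N;s)\bigr|\le C|s| ,
\label{main}
\end{equation}
\textit{where $A$ solves Eq.~(\ref{HJ}) with the rates (\ref{rates}).}
\medskip

We draw four consequences.

First, $\pd_sA(1,\tau;0)=x_0(\tau)$. Dividing Eq.~(\ref{main}) by $s$ and letting $s\to0$ gives the decay law
\begin{equation}
|\langle\hat n\rangle_t-Nx_0(t/N)|\le C .
\label{mean}
\end{equation}

Second, put $s=s'/\sqrt N$ in Eq.~(\ref{main}). The variable $(\hat n-Nx_0)/\sqrt N$ then tends in distribution to a centered Gaussian with variance $V=\pd_s^2A(1,\tau;0)$. Expanding Eq.~(\ref{HJ}) to second order in $s$ gives, for $F>0$,
\begin{equation}
V(\tau)=F(x_0)^2\int_{x_0}^1\frac{F_2(x)}{F(x)^3}\,dx .
\label{var}
\end{equation}

Third, the gas stays condensed. Take $s=0$ and a fixed small $\beta_1>0$ in Eqs.~(\ref{gron})--(\ref{start}). They show that $N(1-|\langle\varphi,\zeta\rangle|^2)$ has bounded mean, where $\varphi=\varphi_{x_0(\tau)}$. The number of atoms outside this mode has the symbol $m(1-|\langle\varphi,\zeta\rangle|^2)-M+1$, so its mean is bounded as well. Equation (\ref{mean}) therefore also holds for the population of the condensate mode.

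Fourth, suppose that all $r_k\ge0$, which is always true for $v=0$. Consider the single-mode master equation
\begin{equation}
\frac{d\varrho}{dt}=\sum_{k\ge1}\Bigl(\mathsf L_k\varrho\mathsf L_k^\dag-\frac12\{\mathsf L_k^\dag\mathsf L_k,\varrho\}\Bigr),\qquad
\mathsf L_k=\sum_{n\ge k}\sqrt{r_k(n/N)}\,|n-k\rangle\langle n| ,
\label{red}
\end{equation}
with $\varrho(0)=|N\rangle\langle N|$. Apply $\pd_t$ plus its generator to $e^{NA(x,\tau_1-\tau;s)}$. By Eq.~(\ref{HJ}) and the exponential decrease of $r_k$, this multiplies the function by $\cO(h|s|)$. Hence Eq.~(\ref{red}) also satisfies Eq.~(\ref{main}), and in this sense it is the reduced master equation for the atom number.

The rates cannot be chosen otherwise. Take any equation of the form (\ref{red}) with $N$-independent smooth rate functions $r_k'(x)\ge0$ that decrease exponentially in $k$ together with their derivatives. The same argument gives Eq.~(\ref{main}) with its own function $A'$. If $A'(1,\tau;s)=A(1,\tau;s)$, differentiation at $\tau=0$ gives $\sum_k[r_k'(1)-r_k(1)](e^{-ks}-1)=0$ for all small $s$. So $r_k'(1)=r_k(1)$ for every $k$.

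\section{The decay law in the three-site model}
\label{s6}

Let the side wells have energies $\mp J_{12}$, with $J_{12}\sqrt N$ fixed. Let the central well have energy $\Delta$ and loss rate $\Gamma=2\kappa$. Put $j=\sqrt2J$ and $g=ux=Un$. The space $D$ is spanned by the $\pi$-phase mode, so (i) holds trivially. In the basis of the zero-phase mode and the central well,
\[
K=\begin{pmatrix}g&-j\\-j&\Delta-g\end{pmatrix},\qquad G=\begin{pmatrix}g&0\\0&0\end{pmatrix}.
\]
With $\Theta=j^2+2g(g-\Delta)$, the characteristic polynomial of $\cM$ is
\begin{equation}
\mathcal P(\lambda)=\sum_l\mathsf a_l\lambda^l=\lambda^4+2\kappa\lambda^3+[\kappa^2+(\Delta-g)^2+2j^2]\lambda^2+2\kappa j^2\lambda+j^2\Theta .
\end{equation}
Its Hurwitz determinant is $\mathsf h=\mathsf a_1\mathsf a_2\mathsf a_3-\mathsf a_1^2-\mathsf a_0\mathsf a_3^2=4\kappa^2j^2(\kappa^2+\Delta^2-g^2)$. Condition (ii) is therefore equivalent to
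\begin{equation}
\Theta>0,\qquad g^2<\kappa^2+\Delta^2 .
\label{stab}
\end{equation}
For $\Delta=0$ this is $|Un|<\Gamma/2$, which agrees with the numerical threshold of Ref.~\cite{BMK}.

On the dissipated site, Eq.~(\ref{scat}) gives
\begin{equation}
\nu(\omega)\equiv|S_{12}|^2=\frac{4\kappa^2g^2j^4}{|\mathcal P(i\omega)|^2},\qquad |Y|^2=\frac{\nu}{1+\nu}.
\end{equation}
The static equations give a real $c$ with $c^2=2\kappa j^2J_{12}^2n/\Theta^2$. They also give $S_{12}(0)=2i\kappa g/\Theta$ and $S_{22}(0)=1+2i\kappa g/\Theta$. With $\nu_0=\nu(0)$ it follows that
\[
\cY^2=\frac{\nu_0}{1+\nu_0},\qquad (\tilde c,\tilde c)=\frac{c^2}{1+\nu_0},\qquad (\tilde c,\cY\tilde c)=-\frac{c^2\nu_0}{(1+\nu_0)^2}.
\]
The rates (\ref{rates}) become
\begin{equation}
r_{2l-1}=\frac{c^2\nu_0^{\,l-1}}{(1+\nu_0)^l},\qquad
r_{2l}=\frac1{4\pi l}\int\Bigl(\frac{\nu}{1+\nu}\Bigr)^ld\omega-\frac{c^2\nu_0^{\,l}}{(1+\nu_0)^{l+1}} .
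\label{r3}
\end{equation}
For a stable monic quartic, $\int|\mathcal P(i\omega)|^{-2}d\omega/2\pi=(\mathsf a_2\mathsf a_3-\mathsf a_1)/(2\mathsf a_0\mathsf h)$. Inserting this into Eq.~(\ref{flux}), we find that $n=Nx_0$ obeys
\begin{equation}
\frac{dn}{dt}=-\frac{2\kappa j^2J_{12}^2\,n}{\Theta^2}-\frac{\kappa g^2\,[\kappa^2+j^2+(\Delta-g)^2]}{\Theta\,(\kappa^2+\Delta^2-g^2)},\qquad g=Un .
\label{law}
\end{equation}
By Eq.~(\ref{mean}), this gives the population of the $\pi$-phase mode to within a bounded number of atoms, on any interval $t\le NT$ during which (\ref{stab}) holds.

For $J_{12}=\Delta=0$, the case of Ref.~\cite{BMK}, and $0<|UN|<\kappa$, the value of $T$ is arbitrary. Equation (\ref{law}) then integrates to
\begin{gather}
\kappa Ut=\Xi(UN)-\Xi(Un),\label{closed}\\
\Xi(g)=\frac{(2\kappa^2+j^2)^2}{(\kappa^2+j^2)^{3/2}}\arctan\frac{g}{\sqrt{\kappa^2+j^2}}-\frac{\kappa^2j^2}{(\kappa^2+j^2)g}-2g .\nonumber
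\end{gather}
This is the asymptotic law asked for there. Its tail is algebraic, $n\simeq\kappa j^2/[(\kappa^2+j^2)U^2t]$.

\section{The mean-field and the boson-pair approximations}
\label{s7}

The term $|c|^2$ in Eq.~(\ref{flux}) is the flux given by the linearized mean-field equation. The other term is absent from that equation. For $v=0$ the mean-field solution $\sqrt N\varphi_1e^{-i\mu t}$ loses no atoms at all.

In contrast, for $v=0$ and $u\ne0$ every rate $r_{2l}$ is strictly positive, on every lattice satisfying (i) and (ii). To prove this it suffices to show $S_{12}\not\equiv0$. Let $l$ be the least integer with $GK^l\gamma\ne0$. Such an integer exists. Otherwise, since $G\ne0$ on $B$, the vectors of $B$ orthogonal to the ranges of all $K^l\gamma$ would form a nonzero subspace invariant under $K$ and $G$ and annihilated by $\Gamma$. On it $\cM$ would have zero trace, contrary to (ii). The large-$\omega$ expansion of $S_{12}$ now begins with a nonzero multiple of $\omega^{-2l-2}\gamma K^lGK^l\gamma$. This matrix is nonzero because $G$ is semidefinite.

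By Eq.~(\ref{mean}), the mean-field population therefore has a small relative error for $t\ll N$ and a finite one for $t$ of order $N$. This proves, for the present class of lattices, the suggestion of Ref.~\cite{SM} about multi-site models.

In our notation the two rates of Ref.~\cite{SM} are $\Gamma^{(1)}=2\kappa J_{12}^2/j^2$ and $\Gamma^{(2)}=\kappa U^2/(2j^2)$. For $g\to0$, Eq.~(\ref{r3}) gives $r_1\simeq\Gamma^{(1)}n$ and, at zero bias,
\[
r_2\simeq\Gamma^{(2)}n^2\Bigl(1+\frac{j^2}{\kappa^2+\Delta^2}\Bigr),\qquad r_{2l}=\cO(g^{2l}).
\]
Both channels are thus recovered when also $j\ll\kappa$. Outside this limit there are three differences.

The first concerns the mean flux. At $J_{12}=\Delta=0$ it differs from $2\Gamma^{(2)}n^2$ by the factor
\[
\frac{j^2(\kappa^2+j^2+g^2)}{(j^2+2g^2)(\kappa^2-g^2)} .
\]
This factor is small for $j\ll|g|\ll\kappa$ and diverges at the instability threshold.

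The second concerns the fluctuations. Any equation with only single-boson and pair channels has $F_2\le2F$, however its rates depend on the density. At zero bias Eq.~(\ref{r3}) gives
\[
F_2=2F+\frac1\pi\int\nu^2d\omega>2F .
\]
By Eq.~(\ref{var}), adjusting the two rates cannot reproduce both the mean and the width of the distribution.

The third is that the bias and the interaction interfere. For $g\ne0$, Eq.~(\ref{r3}) gives $r_2<0$ as soon as
\begin{equation}
\frac{2\kappa j^2J_{12}^2n}{\Theta^2}>\frac{(1+\nu_0)^2}{4\pi\nu_0}\int\frac{\nu\,d\omega}{1+\nu}.
\label{neg}
\end{equation}
The right-hand side does not depend on the bias, so this can occur at every stable point with $g\neq0$. Equation (\ref{main}) remains valid. However, if (\ref{neg}) holds at $n=N$, the uniqueness of the rates excludes every Lindblad loss equation in the class described at the end of section \ref{s5}.

\section{Discussion of the results}
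\label{s8}

We have reduced the decay of a stable dark condensate to the scalar equation (\ref{HJ}), with the error bound (\ref{main}), on the time scale over which a finite fraction of the atoms is lost. The only input is the scattering matrix of the damped Bogoliubov modes. The undamped odd modes stay weakly populated and do not enter the rates. The small parameter is $1/N$ alone, so the result covers weak and strong losses and all interactions compatible with stability.

The result has definite limits. It requires the mirror symmetry, up to a bias of order $N^{-1/2}$. It describes the atom number and the depletion, but not coherences between different atom numbers. The constants $C$ and $s_0$ depend on the lattice, on $T$ and on the distance to the instability threshold. We therefore make no statement about the passage through the threshold, or about the final stage with only a few atoms left, which at strong loss is the domain of the equation of Ref.~\cite{SM}.

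\end{document}
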